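\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\fgmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\MCM}{MCM}
\newcommand{\Dsg}{\mathcal{D}_{\mathrm{sg}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wQ}{\widetilde{Q}}
\newcommand{\id}{\mathrm{id}}

\title[Singularity categories via Koszul triangles]{Singularity categories of
deformed Kleinian singularities via Koszul triangles}
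\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cO^\lambda$ be a Crawley-Boevey--Holland deformation of a Kleinian
singularity. Crawford proved that its singularity category is triangle
equivalent to a direct sum of singularity categories of Kleinian singularities.
We give a short proof, for all types and all weights, which uses neither the
classification of finite triangulated categories nor dg algebras. The Koszul
resolution over the deformed preprojective algebra provides a functorial family
of distinguished triangles, and an elementary argument shows that the first two
maps of these triangles determine the triangulated structure.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We work over an algebraically closed field $\Bbbk$ of characteristic $0$. To a
Dynkin quiver $Q$ the McKay correspondence attaches a finite group
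$G\subset\mathrm{SL}(2,\Bbbk)$, and hence the coordinate ring
$R_Q=\Bbbk[x,y]^G$ of a Kleinian singularity. Crawley-Boevey and Holland
\cite{CBH} constructed deformations $\cO^\lambda(\wQ)$ of $R_Q$, most of them
noncommutative. They are indexed by the weights $\lambda$ of the extended Dynkin
quiver $\wQ$.

The singularities of a noetherian ring $R$ are measured by the triangulated
category
\[
\Dsg(R)=\mathcal{D}^{\mathrm b}(\fgmod R)/\mathrm{Perf}(R).
\]
Crawford computed this category for every $\cO^\lambda(\wQ)$, and our purpose is
to give a simpler proof of his theorem. The terminology is recalled in
Section~\ref{sec:prelim}.

\begin{thm}[{Crawford \cite[Theorem 1.1]{Cr}}]\label{thm:main}
Let $\wQ$ be an extended Dynkin quiver on the vertices $0,1,\dots,n$, and let
$Q$ be the Dynkin quiver left after removing the extending vertex $0$. For every
$\lambda\in\Bbbk^{n+1}$ there is a set $J\subseteq\{1,\dots,n\}$ and a
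$\Bbbk$-linear triangle equivalence
\[
\Dsg(\cO^\lambda(\wQ))\simeq\bigoplus_{s=1}^r\Dsg(R_{Q^{(s)}}),
\]
where $Q^{(1)},\dots,Q^{(r)}$ are the connected components of the quiver
obtained from $Q$ by removing $J$. If $\lambda$ is quasi-dominant, one may take
$J=\{i\geqslant1\mid\lambda_i\neq0\}$.
\end{thm}

Suppose that $\lambda$ is quasi-dominant, and let $\Lambda$ be the preprojective
algebra of $Q^{(1)}\sqcup\dots\sqcup Q^{(r)}$. As $\Bbbk$-linear categories,
both sides are equivalent to $\proj\Lambda$. The difficulty is to compare the
two triangulated structures, and we know of three earlier ways to do so.

The first version of \cite{Cr} constructs exact sequences case by case. The
published version shows that the translation functor preserves each block of
$\proj\Lambda$, using a lemma of Rickard and a separate argument for blocks of
type $\mathbb{A}_1$. It then realises each block as the stable category of a
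Frobenius category and applies a uniqueness theorem of Keller \cite{Ke}. That
theorem rests on Amiot's classification of standard algebraic triangulated
categories with finitely many indecomposables \cite{Am}, and so on covering
theory and dg orbit categories. The third proof is due to Kalck and Yang
\cite[Theorem 9.4]{KY}, and is the one presented in Booth's recent lectures
\cite[Chapter 9]{Bo}. It uses their theory of dg models for relative singularity
categories, applied to deformed derived preprojective algebras.

Our proof compares the triangles directly. Write $\cO^\lambda(\wQ)=eAe$, where
$A$ is the deformed preprojective algebra of $\wQ$ and $e=e_0$; then
$\Lambda=A/AeA$. Every $\Lambda$-module $M$ has a functorial Koszul resolution
of length two over $A$. Since $Me=0$, multiplying by $e$ turns this resolution
into a short exact sequence of $eAe$-modules, and hence into a distinguished
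triangle. Viewed in $\proj\Lambda$, its first two maps form the Koszul complex
of $M$ over $\Lambda$, which retains no trace of $\lambda$ or of the removed
vertices. Naturality in $M$ now determines the translation functor and the third
map. Finally, every morphism of $\proj\Lambda$ is a presentation of some $M$, so
up to split summands there are no other triangles.

The comparison takes about a page. It treats all Dynkin types at once, and it
makes no use of connectedness, enhancements or Auslander--Reiten theory. Besides
basic homological algebra, we quote only Buchweitz's theorem and the general
facts on preprojective algebras stated in Theorems~\ref{thm:facts}
and~\ref{thm:koszul}. No result of \cite{Cr}, \cite{KY}, \cite{Ke} or \cite{Am}
is used.

\subsection{Organisation of the paper}
Section~\ref{sec:prelim} states the quoted results and reduces the theorem to
quasi-dominant weights. Section~\ref{sec:linear} identifies the underlying
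$\Bbbk$-linear category. Section~\ref{sec:triangulated} contains the comparison
of triangles, which is where the simplification lies, and ends with the proof of
Theorem~\ref{thm:main}.

\subsection{Acknowledgement of sources}
The reductions in \S\ref{sec:dominant} come from \cite[\S7]{CBH}, with an
improvement that \cite{Cr} attributes to Boddington and Levy. The equivalence in
Section~\ref{sec:linear} is that of \cite[\S3]{Cr}, and we prove it by the
method of Amiot, Iyama and Reiten \cite[\S2]{AIR}.

Proposition~\ref{prop:unique} is an elementary variant of Heller's description
of triangulations in terms of third syzygies \cite[Theorem 16.4]{He}. Amiot
\cite[\S\S8--9]{Am} used the beginning of a bimodule resolution to
\emph{construct} a triangulation of $\proj\Lambda$, whereas we use it to
recognise one. Crawford \cite[\S4]{Cr} used the Koszul sequence of a simple
module to compute the translation on a block of type $\mathbb{A}_1$, and our
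identity \eqref{eq:restrict} is a counterpart of the deletion of vertices from a
dg quiver in \cite{KY}. What we add is the observation that the Koszul sequences
of all modules, taken functorially, prove the whole theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Modules are right modules unless stated otherwise. For an algebra $B$, the
categories of all, of finitely generated, and of finitely generated projective
modules are $\Mod B$, $\fgmod B$ and $\proj B$. Noetherian means noetherian on
both sides. Functors are $\Bbbk$-linear, $\otimes$ means $\otimes_\Bbbk$, and
$D=\Hom_\Bbbk(-,\Bbbk)$. Paths are composed from left to right, so that an arrow
$a$ with tail $t(a)$ and head $h(a)$ satisfies $a=e_{t(a)}ae_{h(a)}$.

\subsection{Definitions and standard results}
A noetherian ring $R$ is \emph{Gorenstein} if it has finite injective dimension
over itself on each side. In this case $\MCM R$ denotes the category of those
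$N\in\fgmod R$ with $\Ext^p_R(N,R)=0$ for all $p\geqslant1$, and
$\underline{\MCM}\,R$ is its quotient by the maps that factor through an object
of $\proj R$.

\begin{thm}[{Buchweitz \cite[\S4.2 and Theorem 4.4.1]{Bu}}]\label{thm:buchweitz}
If $R$ is Gorenstein, then the modules in $\MCM R$ are reflexive, and the
canonical functor $\underline{\MCM}\,R\to\Dsg(R)$ is an equivalence.
\end{thm}

We also need three textbook facts.
\begin{enumerate}
\item[(H1)] A short exact sequence in $\fgmod R$ extends to a distinguished
triangle in $\mathcal{D}^{\mathrm b}(\fgmod R)$, and hence in $\Dsg(R)$. The
third map is natural with respect to morphisms of short exact sequences.
\item[(H2)] In a triangulated category, every morphism is the second map of a
distinguished triangle, which is unique up to isomorphism. A direct sum of two
triangles is distinguished if and only if both summands are
\cite[\S\S1.1--1.2]{Ne}.
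\item[(H3)] If $\Lambda$ is a finite-dimensional algebra, every morphism $g$ in
$\proj\Lambda$ is isomorphic to the direct sum of a minimal projective
presentation of $\coker g$, an identity map $U\to U$, and a map $U'\to0$. (Split
off the projective cover of the cokernel, and then that of the image.)
\end{enumerate}

\subsection{Deformed preprojective algebras}
Let $\Gamma$ be a finite quiver without loops. Its double $\overline\Gamma$ has
an extra arrow $\bar a\colon j\to i$ for each arrow $a\colon i\to j$ of
$\Gamma$; we put $\bar{\bar a}=a$, $\epsilon(a)=1$ and $\epsilon(\bar a)=-1$. A
\emph{weight} is an element $\lambda\in\Bbbk^{\Gamma_0}$, and
\[
\Pi^\lambda(\Gamma)=\Bbbk\overline\Gamma\Big/
\Big(\sum_{a\in\overline\Gamma_1}\epsilon(a)\,a\bar a
-\sum_{i\in\Gamma_0}\lambda_ie_i\Big),
\qquad \Pi(\Gamma)=\Pi^0(\Gamma).
\]
From now on $\wQ$ and $Q$ are as in Theorem~\ref{thm:main}, with any
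orientation, and
\[
\cO^\lambda(\wQ)=e_0\Pi^\lambda(\wQ)e_0 .
\]
If $(c_{ij})$ is the Cartan matrix of $\wQ$, the \emph{dual reflection} $r_i$
acts on weights by $(r_i\lambda)_j=\lambda_j-c_{ij}\lambda_i$.

\begin{thm}\label{thm:facts}\leavevmode
\begin{enumerate}
\item The algebra $\Pi(Q)$ is finite-dimensional (see \cite{BBK}).
\item The algebra $\Pi^\lambda(\wQ)$ is noetherian, and $\cO^0(\wQ)\cong R_Q$
\cite[Theorems 0.1 and 1.5, Corollary 3.5]{CBH}.
\item If $\lambda_i\neq0$, there is an equivalence
$E_i\colon\Mod\Pi^\lambda(\wQ)\to\Mod\Pi^{r_i\lambda}(\wQ)$ such that
$(E_iM)e_j=Me_j$ for all $j\neq i$, naturally in $M$
(\cite[\S5]{CBH}; see also \cite[Theorem 1.2 and \S3.1]{CBK}).
\end{enumerate}
\end{thm}

The \emph{Koszul complex} of $B=\Pi^\lambda(\Gamma)$ is the complex of bimodules
$P^B=(P_2\xrightarrow{d_2}P_1\xrightarrow{d_1}P_0)$ with terms
\[
P_2=P_0=\bigoplus_{i\in\Gamma_0}Be_i\otimes e_iB,\qquad
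P_1=\bigoplus_{a\in\overline\Gamma_1}Be_{t(a)}\otimes e_{h(a)}B .
\]
On the generators $u_i=e_i\otimes e_i$ and $u_a=e_{t(a)}\otimes e_{h(a)}$ of the
summands, the differentials are
\begin{equation}\label{eq:diff}
d_2(u_i)=\sum_{t(a)=i}\epsilon(a)\,(u_a\bar a+a\,u_{\bar a}),\qquad
d_1(u_a)=a\,u_{h(a)}-u_{t(a)}\,a .
\end{equation}
Note that $\lambda$ does not occur in these formulas. For a bimodule $P$ put
$P^\vee=\Hom_{B\text{-}B}(P,B\otimes B)$, which is a bimodule through the inner
actions on $B\otimes B$.

\begin{thm}[{\cite[Propositions 2.4 and 2.5, Theorem 2.7]{CBK}}]
\label{thm:koszul}
Let $B=\Pi^\lambda(\Gamma)$.
\begin{enumerate}
\item The sequence $P_2\to P_1\to P_0\to B\to0$, ending with multiplication, is
exact.
\item The complex $P_0^\vee\to P_1^\vee\to P_2^\vee$ is isomorphic to
$P_2\to P_1\to P_0$.
\item If $\Gamma$ is extended Dynkin, then $d_2$ is injective.
\end{enumerate}
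\end{thm}

For a $B$-module $M$ we write
\[
K^B(M)=M\otimes_BP^B=
\big(K^B_2M\xrightarrow{d_2}K^B_1M\xrightarrow{d_1}K^B_0M\big).
\]
This complex is functorial in $M$. Its terms are projective, and they are
finitely generated if $\dim M<\infty$. By (1), multiplication
$\pi_M\colon K_0^BM\to M$ is a cokernel of $d_1$. If $\Gamma$ is extended
Dynkin, then $P^B$ is a projective resolution of $B$, and it splits on either
side. In that case $K^B(M)$ is a projective resolution of $M$, the same holds
for left modules, and $B$ has global dimension at most $2$.

\subsection{Reduction to quasi-dominant weights}\label{sec:dominant}
Fix a total order $\preceq$ on $\Bbbk$ that is compatible with addition, for
instance the lexicographic order given by an ordered $\mathbb{Q}$-basis
containing $1$. A weight $\lambda$ for $\wQ$ is \emph{quasi-dominant} if
$\lambda_i\succeq0$ for all $i\geqslant1$. Let $Q_\lambda$ be the full subquiver
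of $Q$ on the vertices $i\geqslant1$ with $\lambda_i=0$.

\begin{lem}\label{lem:dominant}
Every $\cO^\lambda(\wQ)$ is isomorphic to some $\cO^\mu(\wQ)$ with $\mu$
quasi-dominant.
\end{lem}

\begin{proof}
Let $i\geqslant1$. If $\lambda_i\neq0$, then $E_i$ sends $e_0\Pi^\lambda(\wQ)$
to a module isomorphic to $e_0\Pi^{r_i\lambda}(\wQ)$, because these modules
represent the functors $M\mapsto Me_0$. Taking endomorphism rings gives
$\cO^\lambda(\wQ)\cong\cO^{r_i\lambda}(\wQ)$. This also holds if $\lambda_i=0$,
since then $r_i\lambda=\lambda$.

The Cartan matrix of $Q$ is invertible, so there are $v_1,\dots,v_n\in\mathbb Q$
with $\sum_{j\geqslant1}c_{ij}v_j=1$ for all $i\geqslant1$. The function
$f(\mu)=\sum_{j\geqslant1}v_j\mu_j$ satisfies $f(r_i\mu)=f(\mu)-\mu_i$ for
$i\geqslant1$. The group $\langle r_1,\dots,r_n\rangle$ acts on
$(\mu_1,\dots,\mu_n)$ through the finite Weyl group of $Q$, so $f$ takes
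finitely many values on the orbit of $\lambda$. A weight $\mu$ in this orbit
that maximises $f$ is quasi-dominant.
\end{proof}

\begin{lem}\label{lem:quotient}
Let $\lambda$ be quasi-dominant and $A=\Pi^\lambda(\wQ)$. Then $Ae_0A$ contains
$e_i$ for every vertex $i$ outside $Q_\lambda$. Consequently
$A/Ae_0A=\Pi(Q_\lambda)$.
\end{lem}

\begin{proof}
Put $\Lambda=A/Ae_0A$. For the filtration by path length, the associated graded
algebra of $\Lambda$ is a quotient of $\Pi(Q)$, so $\dim\Lambda<\infty$. In
$\Lambda$ the element $\sum_{i\geqslant1}\lambda_ie_i$ is a sum of commutators.
Right multiplication by it therefore has trace zero:
\[
\sum_{i\geqslant1}\lambda_i\dim\Lambda e_i=0 .
\]
Each term is $\succeq0$, so each term vanishes. Thus $e_i=0$ in $\Lambda$
whenever $\lambda_i\neq0$. Setting the vertices outside $Q_\lambda$ equal to
zero in the presentation of $A$ gives the presentation of $\Pi(Q_\lambda)$.
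\end{proof}

\section{The $\Bbbk$-linear structure of $\Dsg(\cO^\lambda(\wQ))$}
\label{sec:linear}

In this section $\lambda$ is quasi-dominant, and
\[
A=\Pi^\lambda(\wQ),\qquad e=e_0,\qquad R=eAe=\cO^\lambda(\wQ),\qquad
\Lambda=A/AeA=\Pi(Q_\lambda).
\]
We identify $\fgmod\Lambda$ with the category of $M\in\fgmod A$ such that
$Me=0$. These modules are finite-dimensional.

If $X\in\fgmod A$, every $R$-submodule $N\subseteq Xe$ satisfies $N=(NA)e$.
Since $X$ is noetherian, so is $Xe$. Taking $X=eA$ shows that $R$ is right
noetherian. The anti-automorphism of $A$ given by $e_i\mapsto e_i$ and
$a\mapsto\bar a$ shows that $R\cong R^{\mathrm{op}}$, so $R$ is noetherian.

\begin{lem}\label{lem:vanish}
If $M\in\fgmod\Lambda$, then $\Ext^p_A(M,A)=0$ for $p\neq2$, and
$\Ext^p_A(M,eA)=0$ for all $p$.
\end{lem}

\begin{proof}
For a finitely generated projective $A$-bimodule $P$, the natural map of left
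modules
\[
P^\vee\otimes_ADM\longrightarrow\Hom_A(M\otimes_AP,A)
\]
is an isomorphism; for $P=Ae_i\otimes e_jA$ both sides are
$Ae_j\otimes D(Me_i)$. By Theorem~\ref{thm:koszul}(2), the complex
$\Hom_A(K^A(M),A)$ is therefore isomorphic to $P^A\otimes_ADM$, which is a
resolution of $DM$. Hence $\Ext^p_A(M,A)$ is $DM$ for $p=2$ and zero otherwise.
Finally, $\Ext^p_A(M,eA)=e\Ext^p_A(M,A)$ and $eDM=D(Me)=0$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $X\in\fgmod A$. Then restriction $\Hom_A(X,A)\to\Hom_R(Xe,Ae)$ is bijective,
and $\Ext^p_A(X,eA)\cong\Ext^p_R(Xe,R)$ for all $p$.
\end{lem}

\begin{proof}
Let $L\to Xe$ be a resolution by finitely generated free $R$-modules, and let
$C$ be the cone of the induced map $L\otimes_ReA\to X$. The complex
$L\otimes_ReA$ consists of projective $A$-modules, and
$\Hom_A(L\otimes_ReA,Y)=\Hom_R(L,Ye)$ for every $A$-module $Y$. So there are
exact sequences
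\[
\Ext^p_A(C,Y)\to\Ext^p_A(X,Y)\to\Ext^p_R(Xe,Ye)\to\Ext^{p+1}_A(C,Y),
\]
whose middle map is restriction when $p=0$. Since $Ce$ is acyclic, the homology
modules $H_q(C)$ lie in $\fgmod\Lambda$, and they vanish for $q<0$. Apply
Lemma~\ref{lem:vanish} to the first-quadrant spectral sequence
$\Ext^p_A(H_q(C),Y)\Rightarrow\Ext_A^{p+q}(C,Y)$. We obtain $\Ext^p_A(C,A)=0$
for $p\leqslant1$ and $\Ext^p_A(C,eA)=0$ for all $p$, which gives both claims.
\end{proof}

\begin{prop}\label{prop:linear}
There is an equivalence $\Phi\colon\proj\Lambda\to\Dsg(R)$ with isomorphisms
\[
\Phi(X\otimes_A\Lambda)\cong Xe
\]
that are natural in $X\in\proj A$.
\end{prop}

\begin{proof}
Every $N\in\fgmod R$ has the form $Xe$, with $X=N\otimes_ReA$. As $A$ has global
dimension at most $2$, Lemma~\ref{lem:compare} gives $\Ext^3_R(N,R)=0$. Since
$R\cong R^{\mathrm{op}}$, the ring $R$ is Gorenstein.

The same lemma shows that $X\mapsto Xe$ is a fully faithful functor
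$\proj A\to\MCM R$. To see that it is essentially surjective, let $N\in\MCM R$.
Since $N$ is reflexive, dualising a presentation of $\Hom_R(N,R)$ exhibits $N$
as the kernel of a map $R^l\to R^m$. The kernel $X$ of the corresponding map
$(eA)^l\to(eA)^m$ is projective, again by the bound on the global dimension, and
$Xe\cong N$.

Let $\mathcal{P}$ be the quotient of $\proj A$ by the maps that factor through
some $(eA)^m$. By the previous paragraph and Theorem~\ref{thm:buchweitz}, the
functor $X\mapsto Xe$ induces an equivalence $\mathcal{P}\to\Dsg(R)$.

It remains to show that $X\mapsto X\otimes_A\Lambda=X/XeA$ induces an
equivalence $\mathcal{P}\to\proj\Lambda$. This functor is full, by projectivity.
It kills a map $X\to Y$ exactly when the image lies in $YeA$. As $YeA$ is a
quotient of some $(eA)^m$ and $X$ is projective, this happens exactly when the
map is zero in $\mathcal{P}$. Finally, $\Lambda=\Pi(Q_\lambda)$ is
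finite-dimensional and graded by path length, so its indecomposable projectives
are the modules $e_i\Lambda=e_iA\otimes_A\Lambda$ with $i$ in $Q_\lambda$. Hence
the functor is essentially surjective.
\end{proof}

\section{The triangulated structure of $\Dsg(\cO^\lambda(\wQ))$}
\label{sec:triangulated}

We isolate a property of triangulated structures on $\proj\Lambda$ that refers
only to the quiver of $\Lambda$. We then show that singularity categories have
this property, and that it determines the structure.

\begin{defn}
Let $\Delta$ be a finite disjoint union of Dynkin quivers. Put
$\Lambda=\Pi(\Delta)$ and $K=K^\Lambda$. A triangulated structure on
$\proj\Lambda$, with translation functor $\Sigma$, is \emph{adapted} if there
are maps $\partial_M$, natural in $M\in\fgmod\Lambda$, such that every triangle
\begin{equation}\label{eq:triangle}
K_2M\xrightarrow{\;d_2\;}K_1M\xrightarrow{\;d_1\;}K_0M
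\xrightarrow{\;\partial_M\;}\Sigma K_2M
\end{equation}
is distinguished. We call these the \emph{Koszul triangles}.
\end{defn}

\begin{prop}\label{prop:adapted}
In the notation of Section~\ref{sec:linear}, the triangulated structure on
$\proj\Pi(Q_\lambda)$ transported from $\Dsg(\cO^\lambda(\wQ))$ along $\Phi$ is
adapted.
\end{prop}

\begin{proof}
Let $M\in\fgmod\Lambda$. The complex $K^A(M)$ lies in $\proj A$ and resolves
$M$. Since $Me=0$, the sequence of $R$-modules
\[
0\to(K^A_2M)e\to(K^A_1M)e\to(K^A_0M)e\to0
\]
is exact. By (H1) it extends to a distinguished triangle of $\Dsg(R)$,
functorially in $M$. By Proposition~\ref{prop:linear}, the complex $K^A(M)e$ is
naturally isomorphic in $\Dsg(R)$ to the image under $\Phi$ of
\[
K^A(M)\otimes_A\Lambda
=M\otimes_\Lambda(\Lambda\otimes_AP^A\otimes_A\Lambda).
\]
It therefore suffices to check that
\begin{equation}\label{eq:restrict}
\Lambda\otimes_AP^A\otimes_A\Lambda=P^\Lambda .
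\end{equation}
By Lemma~\ref{lem:quotient}, tensoring with $\Lambda$ on both sides kills $u_i$
unless $i$ lies in $Q_\lambda$, and kills $u_a$ unless both ends of $a$ lie in
$Q_\lambda$. The surviving summands are those of $P^\Lambda$. On them the
formulas \eqref{eq:diff} for $\wQ$ become the formulas \eqref{eq:diff} for
$Q_\lambda$.
\end{proof}

\begin{prop}\label{prop:unique}
Any two adapted triangulated structures on $\proj\Pi(\Delta)$ are triangle
equivalent, by an equivalence whose underlying functor is the identity.
\end{prop}

\begin{proof}
Put $\Lambda=\Pi(\Delta)$, and let $(\Sigma,\partial)$ and $(\Sigma',\partial')$
belong to the two structures. We need a natural isomorphism
$\eta\colon\Sigma\to\Sigma'$ such that $(\id,\eta)$ preserves distinguished
triangles.

\smallskip
\emph{Step 1: the Koszul triangles.}
Since $\fgmod\Lambda$ is the category of finitely presented functors on
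$\proj\Lambda$, the autoequivalences $\Sigma$ and $\Sigma'$ extend to
autoequivalences of $\fgmod\Lambda$, which are necessarily exact. Let
$\iota_M\colon ZM\to K_2M$ be the kernel of $d_2$. This defines an endofunctor
$Z$ of $\fgmod\Lambda$ that depends on neither structure.

Applying $\Hom_\Lambda(\Lambda,-)$ to \eqref{eq:triangle} shows that the
sequence of modules
\[
K_1M\xrightarrow{\;d_1\;}K_0M\xrightarrow{\;\partial_M\;}\Sigma K_2M
\xrightarrow{\;\Sigma d_2\;}\Sigma K_1M
\]
is exact. The cokernel of $d_1$ is $\pi_M$ and the kernel of $\Sigma d_2$ is
$\Sigma\iota_M$. Hence
\[
\partial_M=\Sigma\iota_M\circ\theta_M\circ\pi_M
\]
for a unique isomorphism $\theta_M\colon M\to\Sigma ZM$. It is natural in $M$,
because $\partial$, $\iota$ and $\pi$ are. In particular $Z\cong\Sigma^{-1}$ is
an autoequivalence. In the same way
$\partial'_M=\Sigma'\iota_M\circ\theta'_M\circ\pi_M$ for a natural isomorphism
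$\theta'_M\colon M\to\Sigma'ZM$.

As $Z$ is an equivalence, the isomorphism
$\theta'\theta^{-1}\colon\Sigma Z\to\Sigma'Z$ comes from a natural isomorphism
$\eta\colon\Sigma\to\Sigma'$ of functors on $\fgmod\Lambda$. Thus
$\eta_{ZM}\circ\theta_M=\theta'_M$ for all $M$. By naturality of $\eta$,
\begin{equation}\label{eq:match}
\eta_{K_2M}\circ\partial_M
=\Sigma'\iota_M\circ\eta_{ZM}\circ\theta_M\circ\pi_M
=\partial'_M .
\end{equation}

\smallskip
\emph{Step 2: all triangles.}
Given a morphism $g$ of $\proj\Lambda$, choose a triangle
\[
X\xrightarrow{\;f\;}Y\xrightarrow{\;g\;}W\xrightarrow{\;w\;}\Sigma X
\]
that is distinguished in the first structure. Call $g$ \emph{good} if
$(f,g,\eta_X\circ w)$ is distinguished in the second. By (H2) and the naturality
of $\eta$, this depends only on the isomorphism class of $g$ and not on the
chosen triangle, and $g_1\oplus g_2$ is good if and only if $g_1$ and $g_2$ are
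good. We must show that every $g$ is good.

Identity maps and maps $U\to0$ are good, since their triangles have the form
$(0,\id,0)$ and $(\id,0,0)$. Now let $g$ be arbitrary, put $M=\coker g$, and let
$g_0$ be a minimal projective presentation of $M$. The map
$d_1\colon K_1M\to K_0M$ is good by \eqref{eq:match}. Its cokernel is $M$, so by
(H3) it has $g_0$ as a direct summand. Hence $g_0$ is good. By (H3) again, $g$
is the direct sum of $g_0$, an identity map and a map to zero, so $g$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dominant} we may assume that $\lambda$ is quasi-dominant. Put
$J=\{i\geqslant1\mid\lambda_i\neq0\}$, so that
$Q_\lambda=Q^{(1)}\sqcup\dots\sqcup Q^{(r)}$. By Proposition~\ref{prop:adapted},
$\Dsg(\cO^\lambda(\wQ))$ is triangle equivalent to $\proj\Pi(Q_\lambda)$ with an
adapted structure.

Each $Q^{(s)}$ is Dynkin. Add an extending vertex to it, orienting the new edges
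in any way, and apply Proposition~\ref{prop:adapted} to the resulting quiver
with the zero weight. By Theorem~\ref{thm:facts}(2), this shows that
$\Dsg(R_{Q^{(s)}})$ is triangle equivalent to $\proj\Pi(Q^{(s)})$ with an
adapted structure. Modules over $\Pi(Q_\lambda)=\prod_s\Pi(Q^{(s)})$ and their
Koszul complexes decompose along the factors. So the direct sum of these
structures is a second adapted structure on $\proj\Pi(Q_\lambda)$, triangle
equivalent to $\bigoplus_s\Dsg(R_{Q^{(s)}})$. The theorem follows from
Proposition~\ref{prop:unique}.
\end{proof}

\begin{example}
Take $\wQ=\widetilde{\mathbb{A}}_3$, numbered cyclically, and
$\lambda=(\lambda_0,0,1,0)$. Then $\Lambda=\Bbbk\times\Bbbk$. As observed in
\cite[\S4]{Cr}, the category $\proj\Lambda$ has a triangulated structure in
which $\Sigma$ exchanges the two indecomposables, and this is why components of
type $\mathbb{A}_1$ need their own argument there. That structure is not
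adapted. Indeed, here $K_1M=0$ and $K_2M=K_0M=M$, so the Koszul triangles read
$M\to0\to M\to\Sigma M$ and force $\Sigma\cong\id$.
\end{example}

\end{document}
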